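\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof that generalized fortresses are enumerated by powers of 2 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Lai extended Bo-Yin Yang's theorem on fortresses by showing that the number of tilings of a generalized fortress is an explicit power of 2 times an explicit power of 5 (\emph{Electronic Journal of Combinatorics}, 2013). We give a short, self-contained proof of this theorem that uses no recurrence and no induction. A Kasteleyn matrix is read as a map between polynomials in two variables. After one linear change of these variables, its determinant falls apart into blocks of size at most two, and every factor 5 comes from a single $2\times2$ block.
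\end{abstract}

\section{Introduction}

A lattice cuts the plane into \textit{elementary regions}, and a connected union of finitely many of them is a \textit{region}. Two elementary regions with a common edge form a \textit{tile}. We write $\T(R)$ for the number of \textit{tilings} of a region $R$, that is, of partitions of $R$ into tiles. For a graph $G$ with weighted edges, $\M(G)$ is the sum, over all perfect matchings of $G$, of the product of the weights of the edges used.

Elkies, Kuperberg, Larsen and Propp \cite{EKLP} found that the Aztec diamond of order $n$ has $2^{n(n+1)/2}$ domino tilings. Yang \cite{Yang} found that fortresses give powers of 5, up to a factor 2. His proof is an intricate row reduction of a Kasteleyn matrix (see the account in \cite{Ciucu03}). Shorter proofs, all recursive in the order of the fortress, are due to Ciucu \cite{Ciucu98,Ciucu03}, Propp \cite{Propp} and Kuo \cite{Kuo}. Di Francesco and Soto-Garrido \cite[Theorem 4.2]{DS} obtained product formulas for related weighted Aztec diamonds by solving the octahedron recurrence.

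Lai \cite[Theorem 3.2]{Lai} generalized Yang's theorem to fortresses built from strips of arbitrary widths. He passes to a weighted Aztec diamond and places it in a family with $4n$ parameters. Four rounds of generalized domino shuffling, combined with rescalings of the weights, lower the order by four. The resulting recurrences are solved by cases, and the solution is specialized.

We keep only the passage to the Aztec diamond, and then evaluate one determinant directly. There are no weights to follow through an iteration, no initial values, and no formula that must be known in advance. The exponent of 5 appears as a number of $2\times 2$ blocks.

The closest earlier method is that of Kuperberg \cite[Theorem 16]{Kup}, who simplified the Kasteleyn matrix of the \emph{unweighted} Aztec diamond by a change of basis made of binomial coefficients. Our change of basis is the classical Krawtchouk transform, and Krawtchouk polynomials are known to govern the unweighted Aztec diamond \cite{Joh}. What we add is that this transform turns the fortress weights into matrices supported on two diagonals, and that for such matrices the determinant factors.

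Section 2 contains the two facts about determinants that we need. In Section 3 we prove Lai's theorem in all its cases, and we note that the same computation gives his $4n$-parameter formula.

\section{Preliminary results and Decoupling Lemma}

The first result is due to Kasteleyn \cite{Kas} and Percus \cite{Per}. We recall the usual proof.

\begin{lemma}[Kasteleyn--Percus]\label{kast}
Let $G$ be a connected plane bipartite graph with positive edge weights and color classes of equal size, whose bounded faces are all $4$-cycles. Attach signs to the edges so that each bounded face has exactly one negative edge. Let $K$ be the matrix of signed weights, with rows indexed by the white vertices and columns by the black vertices. Then $\M(G)=|\det K|$.
\end{lemma}

\begin{proof}
The nonzero terms of $\det K$ are the weights of the perfect matchings, up to sign. It suffices to compare the signs for two matchings that differ along a single cycle, say of length $2\ell$. The number $r$ of vertices inside the cycle is even, since they are matched among themselves. By Euler's formula the cycle encloses $r+\ell-1$ faces, so the product of the signs of its edges is $(-1)^{\ell-1}$. This cancels the sign of the $\ell$-cycle by which the two permutations differ.
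\end{proof}

Let $V_d$ be the space of real homogeneous polynomials of degree $d$ in $x$ and $y$, with the basis $x^py^{d-p}$, $0\le p\le d$. Operators on $V_{n-1}$ are then matrices with rows and columns numbered $0,\dots,n-1$. Call such a matrix \textit{X-shaped} if, for each $p$, row $p$ vanishes outside columns $p$ and $n-1-p$.

\begin{lemma}[Decoupling Lemma]\label{dec}
Let $L_1,\dots,L_n$ and $R_1,\dots,R_n$ be X-shaped. Let $K$ be the matrix of the map from $V_{n-1}^{\,n+1}$ to $V_n^{\,n}$ that sends $(f_0,\dots,f_n)$ to $(g_1,\dots,g_n)$, where
\[
g_j=x\,L_jf_{j-1}+y\,R_jf_j .
\]
For $0\le j\le n$, let $B_j$ consist of the first $j$ rows of $R_j$ followed by the last $n-j$ rows of $L_{j+1}$ (so $B_0=L_1$ and $B_n=R_n$). Then
\[
\det K=\pm\det B_0\,\det B_1\cdots\det B_n .
\]
\end{lemma}

\begin{proof}
Let column $[j,p]$ of $K$ correspond to the monomial $x^py^{n-1-p}$ in $f_j$, and give it the \textit{height}
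\[
h[j,p]=p(n-1-p)-j(n-j).
\]
Note that $[j,p]$ and $[j,n-1-p]$ have the same height. Let row $(j,p)$ of $K$ correspond to the monomial $x^py^{n-p}$ in $g_j$. This row has two parts:
\begin{itemize}
\item its \textit{left part} is row $p-1$ of $L_j$, acting on $f_{j-1}$ (absent if $p=0$);
\item its \textit{right part} is row $p$ of $R_j$, acting on $f_j$ (absent if $p=n$).
\end{itemize}
Since the matrices are X-shaped, the nonzero entries of the two parts lie in columns of heights $h[j-1,p-1]$ and $h[j,p]$, respectively. Now
\[
h[j,p]-h[j-1,p-1]=2(j-p)-1 .
\]
So the right part is the higher (or only) part if $p<j$, and the left part is the higher (or only) part if $p\ge j$.

Pair row $(j,p)$ with column $[j,p]$ if $p<j$, and with column $[j-1,p-1]$ if $p\ge j$. This is a bijection from the rows to the columns. Sort the columns by height, and put the rows in the order of their partners. Then $K$ is block triangular, with one diagonal block for each height, and the lower part of every row lies outside the diagonal blocks. Hence we may replace all lower parts by zeros without changing the determinant.

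Each row now acts on just one $f_j$. The rows acting on $f_j$ are the rows $p<j$ of $R_j$ and the rows $p\ge j$ of $L_{j+1}$. Up to the order of its rows and columns, the matrix is therefore $B_0\oplus\dots\oplus B_n$.
\end{proof}

\section{Generalized fortress regions}

Let $d_1,\dots,d_m$ be positive integers. Put $s_0=0$, $s_t=d_1+\dots+d_t$ and $n=s_m$, and define
\[
\eps_j=(-1)^t\qquad\text{for } s_{t-1}<j\le s_t .
\]
Take an $n\times n$ grid of unit squares, called \textit{cells}. Give the cell in row $i$ (from the top) and column $j$ (from the left) the sign $(-1)^{i-1}\eps_j$. Cut each cell into four \textit{quarters} by its diagonals. Erase each side that separates two cells of the same sign, so that the two quarters on it merge into one elementary region. Finally, on each side of a negative cell that lies on the boundary of the grid, attach an outer triangle congruent to a quarter.

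The result is the \textit{generalized fortress} $F=F(d_1,\dots,d_m)$ (see Figure \ref{fig}). Its variant $\overline F=\overline F(d_1,\dots,d_m)$ is obtained in the same way with all the $\eps_j$ negated. In \cite[Section 3]{Lai} these regions are drawn at $45^\circ$, and the horizontal runs of positive and negative cells appear in the dual graph as the regular and extended ``cities'', respectively. Yang's fortresses are the case $d_1=\dots=d_m=1$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!25] (0,0) rectangle (2,1) (2,1) rectangle (3,2) (0,2) rectangle (2,3);
\foreach \a in {0,1,2,3} {\draw (0,\a)--(3,\a);}
\foreach \b in {0,2,3} {\draw (\b,0)--(\b,3);}
\foreach \a in {0,1,2} {\foreach \b in {0,1,2} {
  \draw (\b,\a)--++(1,1) (\b+1,\a)--++(-1,1);}}
\draw[very thick] (0,3)--(.5,3.5)--(1,3)--(1.5,3.5)--(2,3)--(3,3)--(3,2)
  --(3.5,1.5)--(3,1)--(3,0)--(2,0)--(1.5,-.5)--(1,0)--(.5,-.5)--(0,0)
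  --(-.5,.5)--(0,1)--(0,2)--(-.5,2.5)--cycle;
\begin{scope}[xshift=5.5cm]
\fill[gray!25] (0,0) rectangle (2,1) (2,1) rectangle (3,2) (0,2) rectangle (2,3);
\draw[dotted] (0,0) grid (3,3);
\foreach \a in {0,1,2} {\foreach \b in {0,1,2} {
  \draw[thick] (\b+.5,\a)--++(.5,.5)--++(-.5,.5)--++(-.5,-.5)--cycle;}}
\end{scope}
\end{tikzpicture}
\caption{The region $F(2,1)$ and the graph $AD_3$. Negative cells are shaded.}
\label{fig}
\end{figure}

\begin{theorem}[Lai \cite{Lai}]\label{main}
Let $S=\sum_{t=1}^m\min(s_t,n-s_t)$.

(a) If $n=2k$, then $\T(F)=\T(\overline F)=2^{2k^2-2S}\,5^S$.

(b) If $n=2k+1$, choose $t$ with $s_{t-1}<k+1\le s_t$. For odd $t$ we have
\[
\T(F)=2^{2k(k+1)-2S}\,5^S,\qquad \T(\overline F)=2^{2k(k+1)+1-2S}\,5^S,
\]
and for even $t$ the two values are exchanged.
\end{theorem}

We treat the two regions together. Let $R$ be either one, with its own signs $\eps_1,\dots,\eps_n$. The theorem then says that
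\begin{equation}\label{goal}
\T(R)=2^{(n^2+\delta)/2}\left(\frac54\right)^{S},
\qquad\text{where }\
\delta=\begin{cases}0&\text{if $n=2k$;}\\ \eps_{k+1}&\text{if $n=2k+1$.}\end{cases}
\end{equation}

Before proving this, we pass to the \textit{Aztec diamond graph} $AD_n$. Its vertices are the sides of the cells (erased or not), drawn at their midpoints. In each cell, the four sides are joined in a $4$-cycle. Let $AD_n(\eps)$ be this graph with weight $1$ on the edges in positive cells and weight $1/2$ on the edges in negative cells. The next lemma is the urban renewal of Kuperberg and Propp \cite{Propp}, as applied in \cite{Lai}. We prove it by counting cell by cell, in the manner of \cite{Ciucu98}.

\begin{lemma}\label{renew}
If $N$ is the number of negative cells, then $\T(R)=2^N\M(AD_n(\eps))$.
\end{lemma}

\begin{proof}
For a set $X$ of sides of a cell, let $X'$ be the set of its other sides, and let $\mu(X)$ be the number of ways to split $X$ into pairs of adjacent sides. Thus $\mu(X)$ is $1$, $1$ or $2$ when $X$ is empty, an adjacent pair, or all four sides, respectively, and it is $0$ otherwise. In every case
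\begin{equation}\label{mu}
\mu(X')=2\cdot(1/2)^{|X|/2}\mu(X).
\end{equation}

An \textit{allocation} gives each side in the grid to exactly one cell containing it. Write $X_c$ for the set of sides given to the cell $c$. A perfect matching of $AD_n$ gives each side to the cell in which it is matched, so
\begin{equation}\label{sumAD}
\M(AD_n(\eps))=\sum_{\text{allocations}}\ \prod_{c\text{ positive}}\mu(X_c)\prod_{c\text{ negative}}(1/2)^{|X_c|/2}\mu(X_c).
\end{equation}

In a tiling of $R$, each tile whose two halves meet along a diagonal of $c$ pairs two adjacent quarters of $c$, and hence two adjacent sides of $c$. Let $Y_c$ be the set of sides so paired. Every other tile has its two halves meeting along a side. Hence pairings chosen in all the cells come from a tiling, necessarily unique, exactly when the following hold:
\begin{itemize}
\item a side between cells $c,e$ of equal sign lies in exactly one of $Y_c,Y_e$;
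\item a side between cells $c,e$ of opposite signs lies in both or in neither;
\item a boundary side of $c$ lies in $Y_c$ if and only if $c$ is positive.
\end{itemize}
These conditions say that $X_c=Y_c$ for positive $c$ and $X_c=Y_c'$ for negative $c$ is an allocation. Therefore
\[
\T(R)=\sum_{\text{allocations}}\ \prod_{c\text{ positive}}\mu(X_c)\prod_{c\text{ negative}}\mu(X_c'),
\]
and the lemma follows from (\ref{mu}) and (\ref{sumAD}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In $AD_n(\eps)$, color the vertical sides black and the horizontal sides white, and put a minus sign on the southeast edge of every cell. Each bounded face surrounds the center of a cell or an interior grid point, and it has exactly one negative edge. By Lemmas \ref{kast} and \ref{renew}, the matrix $K$ of signed weights satisfies $\T(R)=2^N|\det K|$.

Label the $n$ black vertices on each vertical grid line by $u^{n-1},u^{n-2}v,\dots,v^{n-1}$, and the $n+1$ white vertices in each column of cells by $u^n,u^{n-1}v,\dots,v^n$, both from the top down. A function on the black vertices is then a list $(f_0,\dots,f_n)$ of homogeneous polynomials of degree $n-1$, one for each line from left to right. Likewise, a function on the white vertices is a list $(g_1,\dots,g_n)$ of homogeneous polynomials of degree $n$.

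Going from a vertical side of a cell to its top or bottom side multiplies the label by $u$ or $v$, respectively. The edges in cell $(i,j)$ have weight $(3+(-1)^{i-1}\eps_j)/4$, and the substitution $\sigma\colon v\mapsto -v$ multiplies the black label in row $i$ by $(-1)^{i-1}$. So $K$ is the matrix of the map
\[
g_j=(u+v)\,\frac{3+\eps_j\sigma}{4}f_{j-1}+(u-v)\,\frac{3+\eps_j\sigma}{4}f_j .
\]
Now put $x=(u+v)/\sqrt2$ and $y=(u-v)/\sqrt2$. The map becomes
\[
g_j=x\,W_jf_{j-1}+y\,W_jf_j,\qquad\text{where }\ W_j=\frac{3+\eps_j\sigma}{\sqrt8}.
\]
The substitution $(u,v)\mapsto(x,y)$ is an involution, so it has determinant $\pm1$ in each degree. We may thus use the monomials in $x,y$ as bases without changing $|\det K|$. Since $\sigma$ exchanges $x$ and $y$, its new matrix has ones on the antidiagonal and zeros elsewhere. Hence $W_j$ is X-shaped, and Lemma \ref{dec} with $L_j=R_j=W_j$ gives
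\begin{equation}\label{prod}
\T(R)=2^N\prod_{j=0}^n|\det B_j| .
\end{equation}

Each $B_j$ is X-shaped, so it splits into one $2\times2$ block for each pair of indices $p<n-1-p$, together with a central entry if $n$ is odd. A block has determinant
\[
\frac18\begin{vmatrix}3&\pm1\\ \pm1&3\end{vmatrix}=1
\qquad\text{or}\qquad
\frac18\begin{vmatrix}3&\pm1\\ \mp1&3\end{vmatrix}=\frac54 .
\]
The second value occurs exactly when the first row of the block comes from $W_j$, the second comes from $W_{j+1}$, and $\eps_j\ne\eps_{j+1}$. The first two conditions say that $p<j\le n-1-p$, that is, $0\le p<\min(j,n-j)$. The third says that $j$ is one of $s_1,\dots,s_{m-1}$. So there are exactly $S$ such blocks, and the $2\times 2$ blocks contribute $(5/4)^S$ to (\ref{prod}).

If $n$ is even, then $N=n^2/2$, and (\ref{goal}) follows. If $n=2k+1$, put $E=\eps_1+\dots+\eps_n$. The signs of all cells add up to $E$, so $N=(n^2-E)/2$. The central entry of $W_j$ is $(3+\eps_j)/\sqrt8=2^{\eps_j/2}$. The central entries of $B_0,\dots,B_n$ are those of $W_1,\dots,W_{k+1},W_{k+1},\dots,W_n$, so their product is $2^{(E+\eps_{k+1})/2}$. Again (\ref{goal}) follows.
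\end{proof}

\begin{remark}
The same computation gives Lai's multi-parameter formula \cite[Theorem 3.4]{Lai}. In column $j$ of $AD_n$, give the two left edges of a cell the weight $a_j$ in odd rows and $a_j'$ in even rows. Give the two right edges the weights $b_j$ and $b_j'$ in the same way, all weights being positive. Then Lemma \ref{dec} applies with
\[
L_j=\frac{(a_j+a_j')+(a_j-a_j')\sigma}{\sqrt2},\qquad
R_j=\frac{(b_j+b_j')+(b_j-b_j')\sigma}{\sqrt2}.
\]
Let $k=\lfloor n/2\rfloor$ and $0\le p<k$. The block of $B_j$ in rows $p$ and $n-1-p$ has determinant $2a_{j+1}a_{j+1}'$ if $p\ge j$, determinant $2b_jb_j'$ if $p\ge n-j$, and determinant $b_ja_{j+1}'+b_j'a_{j+1}$ otherwise. Hence, with these weights,
\[
\M(AD_n)=\omega\prod_{i=1}^{k}\bigl(4a_ia_i'b_{n+1-i}b_{n+1-i}'\bigr)^{k+1-i}
\prod_{j=1}^{n-1}\bigl(b_ja_{j+1}'+b_j'a_{j+1}\bigr)^{\min(j,n-j)}.
\]
Here $\omega$ is the product of the central entries, which is $1$ for even $n$ and $2^{k+1}a_1\cdots a_{k+1}b_{k+1}\cdots b_n$ for odd $n$.
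\end{remark}

\end{document}
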